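\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\DontPrintSemicolon
\SetKwProg{Proc}{Procedure}{}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Place}{\textsc{Place}}
\newcommand{\Raise}{\textsc{Raise}}
\newcommand{\Insert}{\textsc{Insert}}

\title{$k$-Center and Diameter in Expiration Streams:\\ One Sketch and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an expiration stream, every item announces on arrival when it will leave the data set. Blank et al.\ [ICALP 2026] proved that $O((K^2/\eps)\log\Delta)$ words suffice in this model to maintain a $(6k+2)(1+\eps)$-approximation of metric $k$-center for all $k\le K$, where $\Delta$ is the aspect ratio. Their algorithm coordinates $K$ modified sliding-window algorithms.

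We give a short proof of this theorem. For each guess of the radius we keep one list of at most $k$ clusters, each described by two items, and occasionally rebuild a suffix of the list. The key step is that no item takes part in more than $k$ rebuilds. The argument also improves the result: one can lower either the factor to $(4k+2)(1+\eps)$ or the space to $O((K/\eps)\log\Delta)$.

The case $k=1$ recovers their $(3+\eps)$-approximation of the diameter. Applying this case once more, to angles, recovers their factor $1+\sqrt3+\eps$ in Euclidean space.
\end{abstract}

\section{Introduction}

A sliding-window algorithm~\cite{DGIM02} summarizes data that becomes obsolete in the order in which it arrived. Blank, Cabello, Hajiaghayi, Krauthgamer, Mahabadi, Nusser, Phillips, and Sauer~\cite{B26} removed this restriction on the order and called the result the \emph{expiration model}. Their main results are small-space algorithms for $k$-center and for the diameter. The purpose of this paper is to derive them from a single elementary data structure.

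The model is as follows. An item $x$ is a point of a metric space $(\mathcal M,d)$ together with an arrival time $S(x)>0$ and an expiration time $E(x)>S(x)$, possibly $\infty$. Items are presented in order of arrival, and different items may occupy the same point. A query at time $T$ comes after the items with $S(x)\le T$ have been presented. It concerns the set $X$ of \emph{active} items, those with $S(x)\le T<E(x)$.

We use the conventions of~\cite{B26}: one word holds a point, a time, or a counter, and nonzero distances between input points lie in $[1,\Delta]$. Throughout, $\Delta\ge2$ and $0<\eps\le1$.

\subsection{Results}

\paragraph{$k$-Center.}
The task is to report a set $C$ of at most $k$ centers whose radius $\max_{x\in X}d(x,C)$ is close to $\OPT_k$, the least radius achievable with $k$ centers from $\mathcal M$. Section~\ref{sec:center} proves our main theorem.

\begin{theorem}\label{thm:center}
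For every $k\ge1$, a $(4k+2)(1+\eps)$-approximate solution to metric $k$-center can be maintained deterministically over an expiration stream in $O((k/\eps)\log\Delta)$ words. The reported centers are active items.
\end{theorem}

Running one copy for each $k\le K$ takes $O((K^2/\eps)\log\Delta)$ words. This proves the $k$-center theorem of~\cite{B26}, with $4k+2$ in place of $6k+2$. If the original factor is enough, most of the copies can be omitted.

\begin{corollary}\label{cor:all}
Solutions to metric $k$-center with factor $(6k+2)(1+\eps)$ can be maintained deterministically over an expiration stream, for all $k\le K$ at once, in $O((K/\eps)\log\Delta)$ words.
\end{corollary}

\paragraph{Diameter.}
Here the task is to report two active items whose distance is close to the largest one. Section~\ref{sec:diam} deduces both diameter theorems of~\cite{B26} from the case $k=1$ of our data structure.

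\begin{theorem}[\cite{B26}]\label{thm:diam}
In any metric space, the diameter of an expiration stream can be maintained deterministically within factor $3+\eps$ in $O((1/\eps)\log\Delta)$ words.
\end{theorem}

\begin{theorem}[\cite{B26}]\label{thm:euclid}
In Euclidean space of any dimension, Theorem~\ref{thm:diam} holds with factor $1+\sqrt3+\eps$.
\end{theorem}

All proofs are self-contained. We do not revisit the results of~\cite{B26} on counting, sampling, or minimum enclosing balls.

\subsection{Related Work and Models}

\paragraph{Sliding Windows.}
Cohen-Addad, Schwiegelshohn, and Sohler~\cite{CSS16} obtained the factors $6+\eps$ for $k$-center and $3+\eps$ for the diameter. We take from them the description of a cluster by two items: an attraction point, which we call an anchor, and a longest-living representative. Like them, we guess the radius and refute a guess by $k+1$ separated points, a method that goes back to Hochbaum and Shmoys~\cite{HS85}. Giliberti, Hajiaghayi, and Monemizadeh~\cite{GHM26} recently reached the factor $4+\eps$ for $k$-center. They scan stored points greedily from newest to oldest so that centers outlive the points they cover, and our rebuilds use the same principle. The algorithms in both papers are for items that expire in order of arrival.

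\paragraph{Dynamic Clustering.}
Chan, Guerqin, and Sozio~\cite{CGS18} keep an ordered list of clusters and recluster a suffix when a center is deleted. Moretti, Pellizzoni, Pietracaprina, and Pucci~\cite{MPPP26} adapt this to known deletion times by choosing new centers in decreasing order of expiration. Their reclustering procedure is the closest precedent for ours. It stores all active points and achieves the factor $2+\eps$, and its running time is analyzed by charging $O(k)$ center deletions to each point. We apply such a rebuild to the representatives alone, and use a count per item to bound the error this causes. The same paper gives a small-space $(6+\eps)$-approximation under a restriction on the order of expirations.

\paragraph{General Expirations.}
The only earlier proofs we know of the theorems considered here are those in~\cite{B26}. For $k$-center, that paper maintains $K$ substreams, each with attraction points, representatives, and orphans, and transfers or discards points between them. The analysis has five invariants and eleven lemmas and observations. We keep two of its ideas: recording until when a guess is refuted, and charging the error to an index that can only decrease. For the diameter, \cite{B26} uses a separate algorithm that prunes a list of radii. Its Euclidean version gains by testing arrivals against two well-separated stored points. We do this too, but select the points by angle, which shortens the geometry to two uses of the law of cosines.

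\section{Technical Overview}

\paragraph{$k$-Center.}
Fix a radius $r$ and cluster the arrivals greedily around at most $k$ anchors. An item that fits nowhere gives $k+1$ separated items. These refute the guess until the first of them expires, at some time $\tau$, so everything that expires by $\tau$ can be forgotten. If this includes an anchor, the other members of its cluster must be assigned elsewhere. They are no longer stored, so they follow their representative, and each such move adds $2r$ to their error.

The difficulty is to limit the number of moves. When the $j$th anchor is lost, we rebuild clusters $j,j+1,\dots$ from their representatives, longest-living first. For an item that has just moved, all anchors from position $j$ up to its new cluster then live at least as long as it does. Its next move must therefore be caused by a position smaller than $j$, so it moves at most $k$ times.

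\paragraph{Diameter.}
For $k=1$ an item moves at most once. The relevant items then lie in an old and a new ball of radius $r$ whose centers are within distance $r$, giving the factor $3$. In Euclidean space we run the same sketch on the directions in which items lie from the old center. It supplies either two active items more than $60^\circ$ apart, or an active item within $120^\circ$ of any given active item of the old ball. Both outcomes give $1+\sqrt3$.

\section{$k$-Center in Expiration Streams}\label{sec:center}

\subsection{Algorithm Description}

A \emph{sketch} with capacity $k\ge1$ and radius $r\ge0$ stores
\begin{itemize}
\item a \emph{cutoff} time $\tau$, initially $0$;
\item a set $W$ of \emph{witnesses}, initially empty; and
\item a list of \emph{clusters} $(a_1,b_1),\dots,(a_m,b_m)$, initially empty. The item $a_i$ is the \emph{anchor} of cluster $i$ and the item $b_i$ is its \emph{representative}.
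\end{itemize}
An item $x$ that has arrived is \emph{live} if $E(x)>\tau$. This notion refers to the cutoff and not to the current time.

\paragraph{Update Procedure.}
On the arrival of $x$ we call $\Insert(x)$ from Algorithm~\ref{alg:sketch}. Nothing is done when an item expires. An execution of lines~\ref{li:remove}--\ref{li:replace} is a \emph{rebuild with index $j$}.

\begin{algorithm}[ht]
\caption{The sketch with capacity $k$ and radius $r$.}\label{alg:sketch}
\Proc{$\Place(x)$}{
  \eIf{$d(x,a_i)\le r$ for some $i$}{
    take the first such $i$, and set $b_i\gets x$ if $E(x)>E(b_i)$\;
  }{
    append the cluster $(x,x)$ to the list\;
  }
}
\Proc{$\Raise(t)$}{
  $\tau\gets t$\;
  \If{some anchor is not live}{
    let $a_j$ be the first such anchor\;
    remove clusters $j,\dots,m$ from the list\label{li:remove}\;
    call $\Place$ on their live representatives, in non-increasing order of $E$\label{li:replace}\;
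  }
}
\Proc{$\Insert(x)$}{
  \While{$x$ is live, $m=k$, and $d(x,a_i)>r$ for all $i$}{
    $W\gets\{a_1,\dots,a_k,x\}$\;
    $\Raise(\min_{w\in W}E(w))$\;
  }
  \lIf{$x$ is live}{$\Place(x)$}
}
\end{algorithm}

\paragraph{Guessing the Radius.}
We run one sketch for every $r$ in
\[
\Gamma=\{0\}\cup\{(1+\eps)^i : 0\le i\le\lceil\log_{1+\eps}\Delta\rceil\}.
\]
Write $r^-$ for the predecessor in $\Gamma$ of a guess $r>0$. Since nonzero distances are at least $1$, all items $x,y$ satisfy
\begin{equation}\label{eq:grid}
d(x,y)>r^-\quad\Longrightarrow\quad d(x,y)\ge r/(1+\eps).
\end{equation}

\paragraph{Answering Queries.}
At time $T$, select the smallest $r\in\Gamma$ whose sketch has $\tau\le T$. One exists, because the largest guess is at least $\Delta$ and never enters the while loop. Call $\Raise(T)$ on a temporary copy of the selected sketch and report the anchors of the copy.

\subsection{Storage Size}

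\begin{observation}\label{obs:basic}
After each call to $\Insert$ or $\Raise$, we have $m\le k$, the anchors are live and pairwise more than $r$ apart, and $d(a_i,b_i)\le r$ for all $i$.
\end{observation}

\begin{proof}
Only $\Place$ sets anchors and representatives. It respects both distance conditions and is called only on live items. $\Raise$ removes every anchor that is not live, and creates at most as many clusters as it removes. Finally, $\Insert$ places $x$ only if $m<k$ or $x$ is within distance $r$ of an anchor.
\end{proof}

Each iteration of the while loop thus strictly increases $\tau$, to the expiration time of $x$ or of an item that was in the list when $x$ arrived. Hence the loop terminates. A sketch occupies $O(k)$ words, and $|\Gamma|=O((1/\eps)\log\Delta)$.

\subsection{Correctness}

\begin{observation}\label{obs:witness}
If $T<\tau$ at the current time $T$, then $W$ consists of $k+1$ active items that are pairwise more than $r$ apart.
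\end{observation}

\begin{proof}
The last iteration of the while loop chose $W$ to be $k+1$ items pairwise more than $r$ apart, and set $\tau$ to the earliest of their expiration times.
\end{proof}

For the analysis only, we assign the live items to clusters. When $\Insert(x)$ places $x$, we assign $x$ to the cluster that receives it, whether or not $x$ is stored there. If a rebuild removes the cluster of $x$ and $x$ is live under the new cutoff, then $x$ \emph{moves} to the cluster that receives the representative of its old one. These rules maintain
\begin{equation}\label{eq:rep}
E(b_i)\ge E(x)\qquad\text{for every $x$ assigned to cluster $i$},
\end{equation}
because a representative expires no earlier than any item placed in its cluster. In particular, the representative that a live item follows is itself live and does get placed, so moves are well defined.

\begin{lemma}\label{lem:moves}
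Every item moves at most $k$ times. Consequently, after a call to $\Insert$, and also in the copy used by a query, every live item is within distance $(2k+1)r$ of an anchor.
\end{lemma}

\begin{proof}
Suppose that $x$ follows a representative $b$ to cluster $i$ in a rebuild with index $j$. Each anchor $a_h$ with $j\le h\le i$ was placed in this rebuild, no later than $b$. (There are none if $i<j$.) By the order of placement and~\eqref{eq:rep},
\[
E(a_h)\ge E(b)\ge E(x)\qquad\text{for } j\le h\le i.
\]
If $x$ moves again, it does so in the first later rebuild whose index $j'$ is at most $i$. Until then $a_1,\dots,a_i$ do not change. At that rebuild $E(a_{j'})\le\tau<E(x)$, so $j'<j$. The indices of the rebuilds that move $x$ therefore decrease strictly within $\{1,\dots,k\}$.

An item starts within distance $r$ of its anchor. In a move, the old and the new anchor are both within distance $r$ of the representative being followed. So each move increases the distance from the item to its anchor by at most $2r$.
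\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
The space bound was shown above. Let $r$ be the selected guess. After $\Raise(T)$, the live items are exactly the active ones. By Observation~\ref{obs:basic} and Lemma~\ref{lem:moves}, we report at most $k$ active centers of radius at most $(2k+1)r$. This is optimal if $r=0$. Otherwise the sketch for $r^-$ has $\tau>T$. By Observation~\ref{obs:witness} and~\eqref{eq:grid}, there are then $k+1$ active items at pairwise distance at least $r/(1+\eps)$. Two of them share a center in any solution, so $r\le2(1+\eps)\OPT_k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Use only the capacities $1,2,3,4,6,8,12,\dots$ of the form $2^i$ or $3\cdot2^i$ that are at most $3K/2$. They sum to $O(K)$, and for each $k\le K$ one of them, $\kappa$, lies in $[k,3k/2]$. To answer a query for $k$, use the sketches of capacity $\kappa$. Reject a guess $r$ if $T<\tau$, or if $\Raise(T)$ leaves more than $k$ anchors in the copy. In either case $k+1$ active items are pairwise more than $r$ apart, so the largest guess is not rejected. As above, the smallest remaining guess satisfies $r\le2(1+\eps)\OPT_k$. Its anchors have radius at most $(2\kappa+1)r\le(3k+1)r$.
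\end{proof}

\section{The Diameter in Expiration Streams}\label{sec:diam}

From now on all sketches have capacity $1$. There is at most one cluster $(a,b)$. A rebuild replaces it by $(b,b)$ if $b$ is live, and deletes it otherwise.

\subsection{Factor $3+\eps$ in General Metrics}

A new \emph{phase} starts whenever a cluster is created. An item \emph{belongs} to the phase whose cluster it is first assigned to. It lies within distance $r$ of the anchor of that phase.

\begin{lemma}\label{lem:one}
Between insertions, a sketch of capacity $1$ has the following properties.
\begin{enumerate}
\item[(a)] All live items belong to the last two phases, and any two are within distance $3r$.
\item[(b)] For each live $x$, some $u\in\{a,b\}$ satisfies $E(u)\ge E(x)$ and $d(x,u)\le2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:moves}, a live item $x$ has moved at most once. If it has not moved, it belongs to the current phase, and (b) holds with $u=b$ by~\eqref{eq:rep}. If it has moved once, it belongs to the preceding phase, and $a$ was the final representative of that phase. The anchor $a'$ of that phase then satisfies $d(a',a)\le r$, and (b) holds with $u=a$. Two items of one phase are within distance $2r$. Live items $x$ of the preceding phase and $y$ of the current one satisfy $d(x,y)\le d(x,a')+d(a',a)+d(a,y)\le3r$.
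\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
Run a sketch for every guess in $\Gamma$, and at time $T$ select the smallest $r$ with $\tau\le T$. All active items are live in this sketch, so the diameter is at most $3r$. If $r=0$, report diameter $0$. Otherwise report the two witnesses for $r^-$. By Observation~\ref{obs:witness} and~\eqref{eq:grid}, they are active and at distance at least $r/(1+\eps)$. Replacing $\eps$ by $\eps/3$ gives the stated factor.
\end{proof}

\subsection{Factor $1+\sqrt3+\eps$ in Euclidean Spaces}

For a point $c$, let $\angle_c(x,y)\in[0,\pi]$ be the angle between $x-c$ and $y-c$, where the zero vector is given an arbitrary fixed direction. This function is a pseudometric. Our analysis of a single sketch used nothing more about $d$, so a sketch can be run with $\angle_c$ as its distance.

\paragraph{Update Procedure.}
For each $r\in\Gamma$ we maintain the following, in $O(1)$ words.
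\begin{enumerate}
\item The \emph{main sketch}, with distance $d$ and radius $r$.
\item For each of its last two phases, the anchor $c$ of the phase and an \emph{angular sketch} with distance $\angle_c$ and radius $\pi/3$. This sketch starts empty and receives the items belonging to the phase as they arrive.
\item A pair $P$. Once the sketches have processed an arrival $y$, we compare $y$ with every item $u$ stored in the angular sketches, witnesses included. Among all pairs compared so far with $d(u,y)>r$, if there are any, $P$ is one maximizing $\min\{E(u),E(y)\}$.
\end{enumerate}

\paragraph{Answering Queries.}
At time $T$, reject $r$ if its main sketch has $\tau>T$ or both items of $P$ are active. In either case we hold an active pair at distance more than $r$, so the largest guess is not rejected. Select the smallest remaining $r$. Report diameter $0$ if $r=0$, and otherwise the pair that rejects $r^-$.

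\begin{lemma}\label{lem:geometry}
Let $c,u,x,y$ be points in Euclidean space with $d(c,u)\le r$.
\begin{enumerate}
\item[(a)] If $d(c,x)\le r$ and $\angle_c(u,x)\le2\pi/3$, then $d(u,x)\le\sqrt3\,r$.
\item[(b)] If $d(u,y)\le r$ and $\angle_c(u,y)\ge\pi/6$, then $d(c,y)\le\sqrt3\,r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=d(c,u)$ and use the law of cosines. In (a), with $t=d(c,x)$, it gives $d(u,x)^2\le s^2+st+t^2\le3r^2$. In (b), if $t=d(c,y)$ exceeded $\sqrt3\,r$, it would give the contradiction
\[
d(u,y)^2\ge\Big(t-\frac{\sqrt3}{2}s\Big)^2+\frac{s^2}{4}
>3\Big(r-\frac s2\Big)^2+\frac{s^2}{4}
=r^2+(r-s)(2r-s)\ge r^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Let $r$ be the selected guess. By~\eqref{eq:grid} and rescaling $\eps$, it suffices to show $d(x,y)\le(1+\sqrt3)r$ for all active $x,y$. Both are live in the main sketch, and $d(x,y)\le2r$ if they belong to the same phase. By Lemma~\ref{lem:one}(a), we may thus assume that $y$ belongs to the current phase and $x$ to the preceding one, which has anchor $c$ and angular sketch $Z$.

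All items given to $Z$, including $x$, are within distance $r$ of $c$. The sketch $Z$ has not changed since $y$ was compared with its contents. As $P$ does not reject $r$, every active item stored in $Z$ is within distance $r$ of $y$. Let $\tau_Z$ be the cutoff of $Z$.
\begin{itemize}
\item If $\tau_Z\le T$, then $x$ is live in $Z$. By Lemma~\ref{lem:one}(b), $Z$ stores an active item $u$ with $\angle_c(u,x)\le2\pi/3$. Lemma~\ref{lem:geometry}(a) gives $d(x,y)\le d(x,u)+d(u,y)\le\sqrt3\,r+r$.
\item If $\tau_Z>T$, then by Observation~\ref{obs:witness} the two witnesses of $Z$ are active and form an angle greater than $\pi/3$. One of them, $u$, therefore has $\angle_c(u,y)\ge\pi/6$. Lemma~\ref{lem:geometry}(b) gives $d(x,y)\le d(x,c)+d(c,y)\le r+\sqrt3\,r$.\qedhere
\end{itemize}
\end{proof}

\end{document}
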